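# Coercive field of the three-dimensional Gaussian Random Field Ising Model with n-spin-flip dynamics: exact weak-disorder limit and pinning geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $T=0$ hysteresis loop of the 3D Gaussian Random Field Ising Model (3D-GRFIM) is studied for the metastable dynamics in which blocks of up to $n$ spins can reverse together. For every $n$ we prove that the loop of the infinite system becomes rectangular as the disorder vanishes. Its half-width $H_n$ is obtained exactly from a quadratic minimization over plane partitions. Only $H_1=3-\sqrt3$ was known. We find $H_2=2-\sqrt2$ and $H_n=1/n$ for all $n\ge12$. This fixes the weak-disorder edge of the phase diagram that connects the metastable model with equilibrium.

## I. Introduction

When thermal fluctuations are negligible, a slowly driven disordered material moves between metastable states through avalanches and displays hysteresis. The standard model for this behavior is the 3D-GRFIM at $T=0$ with the single-spin-flip dynamics of Sethna *et al.* [1].

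Pérez-Reche and Vives [2] applied finite-size scaling to the fields at which its spanning avalanches occur. They obtained a first-order line that ends at the disorder $\sigma_c\simeq2.21$, and they extrapolated this line to $|H|=4$ for $\sigma\to0^+$. To compare it with equilibrium they proposed a family of dynamics in which blocks of at most $n_{max}$ spins may flip. They conjectured a surface of transitions in the space $(H,n_{max}^{-1},\sigma)$ but could only sketch it. The case $n_{max}=2$ was later simulated [3] and solved on the Bethe lattice [4], and a common universality class was proposed for the whole family [3,5].

For single flips, Sabhapandit, Dhar and Shukla [6] related the weak-disorder regime to bootstrap percolation. Ding, Yang and Zhuang [7] then proved that the Gaussian model reverses at $|H|=3-\sqrt3$, rather than 4, when $\sigma\to0$ after the thermodynamic limit. Their proof uses polluted bootstrap percolation [8–10]. To our knowledge this is the only point of the three-dimensional surface, apart from equilibrium, that has been located exactly.

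In the present paper we determine the whole weak-disorder edge of the surface, that is, its position for every $n=n_{max}$. Explicit values are collected in Table I. For $n=1$ an obstacle to the interface is a single site. For $n>1$ it is an extended fluctuation whose probability depends on the shape of the interface around it, and the main task is to control all shapes at once. We do not prove that the magnetization is discontinuous at fixed $\sigma$, a question left open in Ref. [7] even for $n=1$.

**Table I.** Weak-disorder coercive field. The index $k$ and the cost $Q_k$ refer to the dominant obstacle (section III).

| $n$ | $k$ | $Q_k$ | $H_n$ | Ref. |
|---|---|---|---|---|
| 1 | 3 | $1$ | $3-\sqrt3\simeq1.268$ | [7], this work |
| 2 | 3 | $3$ | $2-\sqrt2\simeq0.586$ | this work |
| 3 | 3 | $27/5$ | $2/(3+\sqrt{27/5})\simeq0.376$ | this work |
| 4 | 3 | $192/23$ | $2/(4+16/\sqrt{23})\simeq0.273$ | this work |
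| $\ge12$ | 1 | $n$ | $1/n$ | this work |

Section II defines the model and section III states the result. Sections IV and V prove pinning below $H_n$ and reversal above $H_n$. In section VI we evaluate $H_n$. Section VII discusses the phase diagram and section VIII concludes.

## II. Model

Spins $S_x=\pm1$ on $\mathbb Z^3$ interact through

$$\mathcal H=-\sum_{\langle x,y\rangle}S_xS_y-\sum_x(H+h_x)S_x ,\tag{1}$$

where the $h_x$ are independent Gaussian variables of mean zero and standard deviation $\sigma$. We follow the ascending branch, which starts with all spins down at $H=-\infty$. Our fields therefore have the opposite sign to those of Ref. [2].

A state is described by its set $M$ of down spins. For a finite $A\subset M$ we write

$$w(A)=\sum_{x\in A}(H+h_x),\qquad s_M(A)=e(A,M\setminus A)-e(A,\mathbb Z^3\setminus M),\tag{2}$$

where $e$ counts the bonds between two sets. Reversing $A$ changes the energy by $2[s_M(A)-w(A)]$. Both terms are additive over the connected components of $A$, and $s_M(A)$ increases with $M$.

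A *block* is a nonempty connected set of at most $n$ sites. We call $M$ *stable* if $w(A)<s_M(A)$ for every block $A\subset M$.

**Lemma 1.** Let a finite set $A$ be covered by $M_1,\dots,M_r\subset M$, and put $A_j=(A\cap M_j)\setminus\bigcup_{i<j}M_i$. Then $s_M(A)\ge\sum_js_{M_j}(A_j)$.

*Proof.* Reverse $A_r,\dots,A_1$ in this order. When $A_j$ is reversed, all of $M_j$ is still down. ∎

It follows that the union $M(H)$ of all stable sets is stable. This set decreases with $H$.

In the dynamics a block flips if this lowers the energy, with smaller blocks tried first. (Ties have probability zero at a given $H$.) The resulting state is $M(H)$, for two reasons.

(i) *A flipping block $A$ never meets a stable set $M'$ of down spins.* Otherwise we could reverse $A\setminus M'$ first, at a nonnegative cost by minimality, and then $A\cap M'$, at a positive cost.

(ii) *No spin flips back.* Let $X$ be a finite set of up spins, and let $X_1,X_2,\dots$ be its intersections with the flipped blocks in chronological order. By minimality, reversing $X_j$ after the rest of its block did not raise the energy. Now turn $X$ down and reverse $X_1,X_2,\dots$ again. Each step is at least as favorable as it was originally, because the field is no smaller and no more spins are down. Hence turning $X$ down does not lower the energy. A block containing both signs costs at least the sum of the costs of its two parts, so it is never a smallest favorable block.

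The magnetization of the infinite system is thus

$$m(H)=1-2P\big(0\in M(H)\big).\tag{3}$$

## III. Results

### A. Coercive field

We order lattice points coordinatewise and write $\mathbb N=\{0,1,\dots\}$. An *ideal* of a set $U$ is a subset $\lambda$ that contains every point of $U$ lying below one of its own points. It is an *$n$-ideal* if $1\le|\lambda|\le n$. The finite ideals of $\mathbb N$, $\mathbb N^2$ and $\mathbb N^3$ are segments, Young diagrams and plane partitions. For $k=0,1,2,3$ define

$$Q_k=\min\Big\{\sum_x g(x)^2:\ \sum_{x\in\lambda}g(x)\ge|\lambda|\ \text{ for every $n$-ideal $\lambda$ of }\mathbb N^k\Big\}.\tag{4}$$

The minimizer $g_k$ is nonnegative and supported in $[0,n)^k$. We have $Q_0=1$, and $Q_1=n$ by the Cauchy–Schwarz inequality. Taking $g$ equal to $n$ at the origin and zero elsewhere gives $Q_k\le n^2$.

**Theorem.** For every $n\ge1$ let

$$H_n=\max_{k=1,2,3}\ \frac{2}{\,n+\sqrt{nQ_k/k}\,}.\tag{5}$$

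Then

$$\lim_{\sigma\to0}m(H)=\begin{cases}-1,&H<H_n,\\ +1,&H>H_n.\end{cases}\tag{6}$$

For $H>H_n$ the probability that the origin belongs to an infinite connected set of up spins also tends to 1. The values of $H_n$ include those of Table I. In particular, $H_n=1/n$ for every $n\ge12$.

Since $m$ is monotone, the coercive field converges to $H_n$. So does the position of any magnetization jump whose size stays bounded away from zero.

### B. Elementary probabilities

Equation (5) gives $1/n\le H_n<2/n$. By monotonicity it is enough to treat $0<H<2/n$. We introduce

$$p=\exp\Big[-\frac{(2-nH)^2}{2n\sigma^2}\Big],\qquad \alpha_k=\frac{nQ_kH^2}{(2-nH)^2},\tag{7}$$

so that $p^{\alpha_k}=\exp(-Q_kH^2/2\sigma^2)$. Then $H<H_n$ means that $\alpha_k<k$ for some $k\in\{1,2,3\}$, and $H>H_n$ means that $\alpha_k>k$ for all three.

For any block $A$, the Gaussian tail bound gives

$$P\big(w(A)\ge2\big)\le p,\qquad P\big(w(A)\ge4\big)\le p^4,\tag{8}$$

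$$P\big(w(A)\le-2\big)\le p^9\quad\text{if } nH\ge1.\tag{9}$$

In each case the bound is weakest for $|A|=n$. We have used $4-nH\ge2(2-nH)$ and, for $nH\ge1$, $2+nH\ge3(2-nH)$. When $|A|=n$, the first probability in (8) equals $p^{1+o(1)}$.

These quantities have a simple meaning. A segment with $w\ge2$ can flip on an edge of the down phase, so an edge survives only up to a length of about $1/p$. A vertex with $k$ long edges is held in place with probability about $p^{\alpha_k}$, and it can choose among about $p^{-k}$ positions. Pinning should therefore win when $\alpha_k<k$.

In what follows $n$ and $H$ are fixed, limits refer to $\sigma\to0$, and constants do not depend on $\sigma$.

### C. Results on bootstrap percolation

We use two known theorems.

**(T1)** [11, Theorem 2.1]. Let $\mathcal U$ be a finite family of finite nonempty subsets of $\mathbb Z^3\setminus\{0\}$. A site $b$ becomes infected when $b+X$ is infected for some $X\in\mathcal U$. A direction $u$ is *stable* if no $X\in\mathcal U$ lies in $\{x:x\cdot u<0\}$. Suppose that every hemisphere contains a nonempty open set of stable directions. If sites are initially infected independently with probability $\rho$, then the origin is eventually infected with probability $O(\rho^{2/3})$.

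**(T2)** [10, Theorem 1]. Let the sites of $\mathbb Z^3$ be independently occupied with probability $\rho>0$ or closed with probability $\rho'>0$. A site that is not closed becomes occupied when it has occupied neighbors along two different axes. As $(\rho,\rho')\to(0,0)$, the probability that the origin lies in an infinite connected set of eventually occupied sites tends to 1.

Reducing growth to (T2) by coarse graining follows Refs. [7,9]. According to Ref. [7], the use of (T1) to block growth in polluted bootstrap percolation was announced by Gravner, Hartarsky, Holroyd, Sivakoff and Szabó.

## IV. Pinning below $H_n$

### A. Cells and pins

Let $0<H<H_n$. Choose $k$ and $\delta>0$ with $\alpha_k<k(1-\delta)$, and put $\ell=\lceil p^{-(1-\delta)}\rceil$. We call the directions $i\le k$ *long* and the others *short*. The *cell* with index $c\in\mathbb Z^3$ is the product of the intervals $[\ell c_i,\ell c_i+\ell)$ in the long directions and the points $\{c_j\}$ in the short ones.

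If all short coordinates of $c$ are at most 1, the *depth* of $c$ is the vector $t\in\mathbb N^{3-k}$ with $t_j=1-c_j$. We write $|t|=\sum_jt_j$. Let $c(t)$ be the cell of depth $t$ whose long coordinates all equal $1+2|t|$. Define

$$\varphi(c)=\sum_{i\le k}c_i+7\sum_{j>k}c_j .$$

Let $\Gamma$ be the set of cells $c$ that have a depth $t$ and satisfy $c\le c(t)$ and $\varphi(c)\ge-7n$. The identity

$$\varphi(c)=k+7(3-k)-(7-2k)|t|-\sum_{i\le k}\big(1+2|t|-c_i\big)$$

shows that $\Gamma$ is finite. It also shows that $\Gamma$ contains $c(t)$ whenever it contains a cell of depth $t$. The set $\Gamma$ contains $0$ and does not depend on $\sigma$. Fix an integer $R>1+\operatorname{diam}\Gamma$.

A site $a$ is a *pin* if $w(a-\lambda)<0$ for every $n$-ideal $\lambda$ of $\mathbb N^k\times\{0\}^{3-k}$. It is *clean* if no block with $w\ge2$ contains a site $a+je_i$ with $i\le k$ and $|j|\le R\ell$.

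**Lemma 2.** A given cell contains a clean pin with probability tending to 1.

*Proof.* The site $a$ is a pin if $h_{a-x}<-Hg_k(x)$ for all $x\in[0,n)^k$. This has probability $p^{\alpha_k+o(1)}$.

Choose $\lfloor\ell/n\rfloor^k$ sites $a$ for which the sets $a-[0,n)^k$ are disjoint and lie in the cell. The number $N$ of pins among them is binomial, and $EN\to\infty$. Hence $N\ge EN/2$ with probability tending to 1.

By (8), a site fails to be clean with probability $O(\ell p)\to0$. Being a pin is a decreasing event in the fields, and failing to be clean is an increasing one. By the Harris inequality [12], the expected number of pins that are not clean is $o(EN)$. Markov's inequality completes the proof. ∎

### B. Pyramids

Suppose that every cell of $\Gamma$ contains a clean pin and that no block meeting these cells has $w\ge4$. For each depth $t$ choose a site $a(t)$ in $c(t)$, taking a clean pin when $c(t)\in\Gamma$. Put

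$$C=\bigcup_t\{x:x\le a(t)\}.$$

The long coordinates of $a(t)$ increase with $|t|$. The slice of $C$ at depth $t$ is therefore the $k$-dimensional orthant with apex $a(t)$.

The *pyramid* $\Pi$ is the part of $C$ that lies in cells with $\varphi\ge-7n$. It is contained in the cells of $\Gamma$, and it contains the entire cell $0$.

**Lemma 3.** Let $A\subset\Pi$ be a block whose sites are all within $n-1$ steps of one site in a cell with $\varphi\ge0$. Then $w(A)<s_\Pi(A)$.

*Proof.* One step changes $\varphi$ by at most 7, so $s_\Pi(A)=s_C(A)$. On each lattice line, $A$ has equally many lower and upper boundary bonds, and every lower one ends in $C$. Hence

$$s_C(A)=2\,\#\{(x,i):x\in A,\ x+e_i\in C\setminus A\}.$$

There are three cases.

(i) If $s_C(A)=0$, each nonempty slice of $A$ has the form $a(t)-\lambda$ for an $n$-ideal $\lambda$. Since $a(t)$ is a pin, $w(A)<0$.

(ii) If $s_C(A)=2$, a maximal site $x$ of $A$ has at least two upper neighbors outside $C$. At least $k-1$ of these are in long directions. So $x$ differs from the apex of its slice in at most one coordinate, and that coordinate is long. The apex is clean, hence $w(A)<2$.

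(iii) If $s_C(A)\ge4$, then $w(A)<4$ by assumption. ∎

### C. Assembly of a stable set

Coordinate reflections about the center of a cell preserve the tiling. They give eight orientations $\varepsilon$ for pins and pyramids.

Call a cell $b$ *good* if the assumptions of section IV.B hold for the translate of the construction to $b$, in all eight orientations. By Lemma 2 and the bound $O(\ell^3p^4)\to0$ from (8), a cell is good with probability tending to 1. Goodness has a bounded range of dependence in units of cells. By Ref. [13], the cells that are not good are dominated by an independent field whose density tends to zero.

Let $T=\{c\in\Gamma:\varphi(c)<0\}$, and let $T_\varepsilon$ be its eight reflections. Infect initially the cells that are not good. Afterwards, infect $b$ whenever each of the eight sets $b+T_\varepsilon$ contains an infected cell. This is an automaton of the type in (T1): its rules are the subsets of $\bigcup_\varepsilon T_\varepsilon$ that meet every $T_\varepsilon$.

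Since $\varphi<0$ on the finite set $T$, all directions close to $-\nabla\varphi$ are stable. The same holds for its reflections. These eight directions come in opposite pairs and span $\mathbb R^3$, so every open hemisphere contains one of them. By (T1), the set $\mathcal K$ of cells that are never infected contains $0$ with probability tending to 1.

Each $b\in\mathcal K$ is good and has an orientation with $b+T_\varepsilon\subset\mathcal K$. Build a pyramid $\Pi_b$ at $b$ with this orientation, and let $M'=\bigcup_{b\in\mathcal K}\Pi_b$.

Every site of $M'$ lies in some pyramid in a cell where that pyramid's own function $\varphi$ is nonnegative. Indeed, a site of $\Pi_b$ with $\varphi<0$ belongs to a cell $b'\in\mathcal K$, and $b'$ is the cell $0$ of $\Pi_{b'}$.

Given a block $A\subset M'$, choose such a pyramid for each of its sites and apply Lemma 1 to this cover. Lemma 3 applies to every component of every $A_j$, so $w(A)<s_{M'}(A)$. Thus $M'$ is stable, and $M(H)$ contains all cells of $\mathcal K$. This proves the first line of (6).

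## V. Reversal above $H_n$

Let $H_n<H<2/n$, so that $nH>1$. Choose $\delta\in(0,1)$ and $\gamma>0$ with $\alpha_k\ge k(1+\delta)+\gamma$ for $k=0,1,2,3$. Now put $\ell=\lfloor p^{-(1+\delta)}\rfloor$ and $\Lambda=[1,\ell]^3$. Then

$$\ell^kp^{\alpha_k}\le p^\gamma,\qquad k=0,1,2,3.\tag{10}$$

**Proposition.** There is an event $G$, determined by the fields in $\Lambda$ and with $P(G)\to1$, on which the following holds. Every stable set that misses the two walls $[1,\ell]\times\{0\}\times[1,\ell]$ and $[1,\ell]^2\times\{0\}$ also misses $\Lambda$.

We first prove three lemmas. An *up-set* is a set that contains every point above any of its points, and $1_J$ denotes $\sum_{i\in J}e_i$.

### A. Reduction to monotone shapes

Let $G_1$ be the event that no block in $\Lambda$ has $w\le-2$. By (9), it fails with probability $O(\ell^3p^9)\to0$.

**Lemma 4.** Assume $G_1$. Let $M$ be stable, and let $D\subset\Lambda$ be a box such that $M$ contains no site $x-e_i\notin D$ with $x\in D$. Let $U$ be the set of sites of $D$ that lie above some site of $M\cap D$. Then every $n$-ideal $\lambda$ of $U$ has $w(\lambda)<0$.

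*Proof.* Let $A$ be a component of $\lambda\cap M$. A lower neighbor of $A$ that belongs to $M$ lies in $D$. It therefore lies in $U$, in $\lambda$, and in $A$. So every lower boundary bond of $A$ leaves $M$. Pairing lower and upper boundary bonds gives

$$s_M(A)=-2\,\#\{(x,i):x\in A,\ x+e_i\notin M\}\le0.$$

Suppose that $z\in\lambda\setminus M$. There is an increasing path from a site of $M\cap D$ to $z$, and it lies in $\lambda$. Where it leaves $M$ we find a component with $s_M(A)\le-2$. Stability then gives $w(A)<-2$, contrary to $G_1$.

Hence $\lambda\subset M$, and stability gives $w<0$ on each of its components. ∎

### B. Probability of holding a corner

The next lemma shows that no corner is easier to hold than the sharp one in (4). Its proof uses the compression technique of extremal combinatorics.

**Lemma 5.** Let $V$ be a finite set with a greatest element $v$, such that $x\in V$ and $x\le y\le v$ imply $y\in V$. If $v-n^31_J\in V$, then

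$$P\big(w(\lambda)<0\text{ for every $n$-ideal $\lambda$ of }V\big)\le p^{\alpha_{|J|}}.$$

*Proof.* Each minimal element of $V$ is an ideal, so the event requires $h_x<-H$ there. If there are at least $n^2$ minimal elements, the bound follows from $Q_{|J|}\le n^2$.

Otherwise consider $V_j=\{x\in V:x\le v-jn1_J\}$ for $0\le j\le n^2$. One of the $n^2$ differences $V_j\setminus V_{j+1}$ contains no minimal element of $V$. Ideals of $V_j$ are ideals of $V$, so we may replace $V$ by $V_j$. We can thus assume that all minimal elements lie below $v-n1_J$.

Let $U\subset\mathbb Z^3$ be the up-set generated by $V$. Define:

- $Z_0$, the least third coordinate in $U$;
- $Y_0(Z)$, the least second coordinate in the layer $Z$;
- $X_0(Y,Z)$, the least first coordinate in the row $(Y,Z)$.

The map $\iota(x)=(X,Y,Z)$ given by

$$Z=Z_0+x_3,\qquad Y=Y_0(Z)+x_2,\qquad X=X_0(Y,Z)+x_1$$

is a bijection from $\mathbb N^3$ to $U$. Since $X_0$ and $Y_0$ are nonincreasing, $\iota(x')\le\iota(x)$ implies $x'\le x$. Therefore $\iota$ sends ideals to ideals.

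Each value of $X_0$, $Y_0$ or $Z_0$ is the corresponding coordinate of a minimal element of $V$. So the $n$-ideals of the coordinate orthant $\mathbb N^J$ are sent below $v$, that is, to ideals of $V$.

On the event in question, $g(x)=-h_{\iota(x)}/H$ thus satisfies the constraints in (4) with $k=|J|$. These constraints define a convex set whose point closest to the origin is $g_k$. Hence $\sum_xg(x)g_k(x)\ge Q_k$. The left side is a centered Gaussian of variance $\sigma^2Q_k/H^2$, and the bound follows. ∎

### C. Existence of corners

For an up-set $U\subset\mathbb Z^d$, write $U(v)=\{x\in U:x\le v\}$. We call $v$ a *$(J,r,B)$-corner* of $U$ if

$$v-r1_J\in U\qquad\text{and}\qquad U(v)\subset v-[0,B]^d .$$

**Lemma 6.** Let $d\in\{2,3\}$, and let $U\subset\mathbb Z^d$ be an up-set bounded from below. Let $U'$ be its projection along the first coordinate direction, which we label $i$. Suppose that $v'$ is a $(J',Kr,B')$-corner of $U'$, and put $B=B'+r(B'+1)^2+r$. Then one of the following holds.

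(a) $U$ has a $(J'\cup\{i\},r,B)$-corner $v$ such that $U(v)$ projects into $U'(v')$.

(b) $U$ has $K$ $(\{i\},r,B)$-corners $v$ whose sets $U(v)$ are segments projecting onto distinct points of $U'(v')$.

*Proof.* For $y\in U'(v')$ let $u(y)$ be the least value with $(u(y),y)\in U$. The function $u$ is nonincreasing and takes at most $(B'+1)^2$ values. Call a *gap* a pair of consecutive values that differ by more than $r$.

Suppose there are at least $K$ gaps. For each gap, take $y$ minimal among the points where $u$ equals its lower value. Every smaller point of $U'$ has $u>u(y)+r$. So $v=(u(y)+r,y)$ is a corner and $U(v)$ is a segment. This gives (b).

Otherwise the values form at most $K$ groups, each of width at most $r(B'+1)^2$. The values at the $K+1$ points $y_j=v'-jr1_{J'}$, $0\le j\le K$, are nondecreasing in $j$. So $u(y_j)$ and $u(y_{j+1})$ lie in the same group for some $j$.

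Take $v=(u(y_{j+1})+r,\,y_j)$. Then $v-r1_{J'\cup\{i\}}=(u(y_{j+1}),y_{j+1})$ belongs to $U$. On $U(v)$ the first coordinate is at least $u(y_j)$, which gives the required bound $B$. This gives (a). ∎

### D. Proof of the Proposition

Fix an integer $K>4/\gamma$. Let $B_2$ be the constant of Lemma 6 for $B'=K^2n^3$ and $r=Kn^3$. Let $B$ be the constant for $B'=B_2$ and $r=n^3$. A *row* is a line of $\Lambda$ parallel to $e_1$, labeled by $(x_2,x_3)$. We take $G=G_1\cap G_2\cap G_3$, with $G_2$ and $G_3$ as follows.

**The event $G_2$.** For every square of rows of side $B_2+1$ there is an interval $E\subset[1,\ell]$ such that, restricted to $E$, each of these rows satisfies three conditions:

1. some $n$ consecutive sites have $w\ge2$;
2. no $n$ consecutive sites have $w<0$;
3. the first $n$ and the last $n$ sites all have $H+h_x\ge0$.

Take intervals of length $\ell_1=\lfloor p^{-(1+\delta/2)}\rfloor$. In one row, the three conditions fail with probabilities at most

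$$\big(1-p^{1+o(1)}\big)^{\lfloor\ell_1/n\rfloor},\qquad \ell_1p^{\alpha_1},\qquad 2np^{\alpha_0}.$$

All three tend to zero. A given interval therefore works for a given square with probability at least $1/2$. Disjoint intervals are independent, so $G_2$ fails with probability at most $\ell^2\,2^{-\lfloor\ell/\ell_1\rfloor}\to0$.

**The event $G_3$.** For $k=1,2,3$, a *$k$-trap* is a set $V\subset\Lambda$ as in Lemma 5 such that:

- $V\subset v-[0,B]^3$;
- $J\subset\{1,\dots,k\}$, and $v_i=\ell$ for every $i\le k$ outside $J$;
- all $n$-ideals of $V$ have $w<0$.

We also allow the same definition after the reflection $x_1\mapsto\ell+1-x_1$.

The event $G_3$ requires two things. There is no 3-trap. For $k=1,2$, there are no $K$ disjoint $k$-traps whose coordinates $v_i$, $i>k$, are within distance $B$ of one another.

A trap has boundedly many possible shapes. Once the coordinates $v_i$ with $i>k$ are fixed, it has at most $\ell^{|J|}$ positions. By Lemma 5 and (10), the expected number of such traps is $O(p^\gamma)$. Disjoint traps depend on disjoint sets of fields. So $G_3$ fails with probability $O(p^\gamma+\ell^2p^{\gamma K})\to0$.

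Now assume $G$, and suppose that a stable set $M$ misses the walls but meets $\Lambda$. We derive a contradiction in three steps.

*Step 1: corners of the projection.* Let $U_2\subset\mathbb Z^2$ be the up-set generated by the rows that meet $M$. Its projection on the $x_3$ axis is a half-line, which has a $(\{3\},K^2n^3,K^2n^3)$-corner. By Lemma 6, $U_2$ has either

- one $(\{2,3\},Kn^3,B_2)$-corner, or
- $K$ $(\{2\},Kn^3,B_2)$-corners $v'$ whose sets $U_2(v')$ lie in $K$ distinct layers, within distance $K^2n^3$ of one another.

*Step 2: a cross-section of up spins.* Let $v'$ be one of these corners, with direction set $J'$, and put $W=U_2(v')\cap[1,\ell]^2$. Rows below $v'$ that are not in $W$ miss $M$. Take the interval $E$ given by $G_2$ for a square containing $W$. We claim that every row $y\in W$ misses $M$ on $E$.

By induction in the order of $W$, we may assume that the lines $y-e_2$ and $y-e_3$ miss $M$ on $E$. If the segment in condition 1 were contained in $M$, it would have $s_M\le2\le w$, against stability. So the row has a site outside $M$ on $E$.

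If it also had a site of $M$ there, we could reflect $x_1$ if necessary and find $x\in M$ with $x-e_1\notin M$, both in $E$. Apply Lemma 4 to the part of the row from $x$ to the end of $E$. If this part has at least $n$ sites, its first $n$ sites have $w<0$, against condition 2. Otherwise $H+h_x<0$, against condition 3. This proves the claim.

*Step 3: traps.* Fix $\xi\in E$. By the definition of $v'$, some site of $M\cap\Lambda$ lies in a row below $v'-Kn^31_{J'}$. By Step 2 its first coordinate is not $\xi$. After a reflection we may assume that it exceeds $\xi$.

The box $D=(\xi,\ell]\times\{y\in[1,\ell]^2:y\le v'\}$ satisfies the hypothesis of Lemma 4. Let $U\subset\mathbb Z^3$ be the up-set generated by $M\cap D$. Its projection is contained in $U_2$ and contains $v'-Kn^31_{J'}$. So $v'$ is also a $(J',Kn^3,B_2)$-corner of this projection, and Lemma 6 applies with $r=n^3$.

Each corner $v$ obtained in this way gives a trap. If $J$ is its direction set, put

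$$\bar v_i=\min(v_i,\ell),\qquad \bar J=\{i\in J:v_i\le\ell\},\qquad V=U(\bar v)\subset D.$$

Some site of $M\cap D$ lies below $v-n^31_J$, and hence below $\bar v-n^31_{\bar J}$. For $i\in J\setminus\bar J$ we have $\bar v_i=\ell$. Ideals of $V$ are ideals of $U\cap D$, so by Lemma 4 all $n$-ideals of $V$ have $w<0$.

If alternative (b) occurs for some $v'$, we obtain $K$ disjoint 1-traps in nearby rows. If (a) occurs for every $v'$, we obtain either a 3-trap or $K$ 2-traps in distinct nearby layers. Each outcome contradicts $G_3$. ∎

### E. From cubes to the lattice

Tile $\mathbb Z^3$ with translates of $\Lambda$. Call a cube *occupied* if $H+h_x\ge6$ at all its sites. Such a cube misses every stable set. Call any other cube *closed* if $G$, or one of its images under the symmetries of the cube, fails there.

The states of different cubes are independent. Both probabilities are positive and tend to zero. By the Proposition, a cube that is not closed misses $M(H)$ whenever two neighboring cubes along different axes do. So every cube that is eventually occupied in the process of (T2) consists of up spins. This proves the second line of (6) and the statement about the infinite connected set.

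## VI. Evaluation of $H_n$

Choose a random ideal of $\mathbb N^k$ with exactly $n$ sites, and let $f(x)$ be the probability that it contains $x$. Averaging the constraints in (4) gives $\sum_xf(x)g(x)\ge n$. Therefore

$$Q_k\ge n^2/\|f\|^2,\tag{11}$$

with equality if $g=nf/\|f\|^2$ satisfies all the constraints.

### A. Small blocks

Take a segment of $n$ sites along a uniformly chosen axis. Then $\|f\|^2=1+(n-1)/k$, and

$$Q_k/k\ge n^2/(n+k-1).\tag{12}$$

For $n\le3$, every $n$-ideal consists of the origin and sites on the axes, where $f=1/k$. The constraints then hold, and (12) is an equality. This gives the first three lines of Table I.

For $n=4$ and $k=3$, take a uniformly oriented segment with probability $3/4$ and a uniformly oriented $2\times2$ square with probability $1/4$. The values of $12f$ are 12 at the origin, 5 at $e_i$, 3 at $2e_i$ and $3e_i$, and 1 at $e_i+e_j$. Hence $12\|f\|^2=23$.

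The sums of $12f$ over a segment, a square, a hook and a tripod of four sites are 23, 23, 25 and 27. Over ideals with 1, 2 and 3 sites they are at least 12, 17 and 20. All constraints hold, so $Q_3=192/23$. By (12), $Q_1$ and $Q_2/2$ both exceed $Q_3/3$. This gives the fourth line of Table I.

### B. Large blocks

Let $n\ge12$, $k\in\{2,3\}$ and $j=\lfloor n/2\rfloor$. With probability $1/2$ take a segment. Otherwise take two adjacent rows of lengths $n-j$ and $j$. In both cases choose the orientation uniformly. Apart from $f(0)=1$, the nonzero values of $f$ are:

| sites | number of sites | $f$ |
|---|---|---|
| $e_i$ | $k$ | $3/(2k)$ |
| $te_i$, $\ 2\le t<n-j$ | $k(n-j-2)$ | $1/k$ |
| $te_i$, $\ n-j\le t<n$ | $kj$ | $1/(2k)$ |
| $e_i+e_{i'}$ | $k(k-1)/2$ | $1/[k(k-1)]$ |
| $te_i+e_{i'}$, $\ 2\le t<j$ | $k(k-1)(j-2)$ | $1/[2k(k-1)]$ |

Summing the squares gives

$$k\|f\|^2-n=\begin{cases}(9-2j)/4,&k=2,\\ (26-5j)/8,&k=3.\end{cases}$$

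Both expressions are negative for $j\ge6$. By (11), $Q_k/k>n=Q_1$. The maximum in (5) is therefore attained at $k=1$, and $H_n=1/n$. This completes the proof of the Theorem.

We have not solved the finite problems (4) for $5\le n\le11$. For these values, (5) and (12) give

$$1\le nH_n\le\frac{2}{1+\sqrt{n/(n+2)}}<1.09 .$$

## VII. Discussion

The Theorem locates the $\sigma\to0$ edge of the transition surface proposed in Ref. [2]. In the variables used there, this edge is exactly the straight line $|H|=n_{max}^{-1}$ for $n_{max}\ge12$. It reaches the equilibrium transition at $H=0$ with unit slope. Allowing pairs to flip already reduces the width of the loop by more than half.

This law does not follow from balancing surface and volume energies in the pure system. A cubic block flips in the bulk at $H=6n^{-1/3}$, a square one flips on a flat face at $H=4n^{-1/2}$, and a segment flips on an edge at $H=2/n$. For $n\ge12$ an arbitrarily weak disorder reverses the system at exactly half of the smallest of these fields. At $H=1/n$, a segment on an edge needs a total random field of $+1$ to flip, and a kink needs a total random field of about $-1$ to be held. The two events are then equally rare to leading order.

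The dominant obstacle also changes along the family. For $n\le4$ it is a three-dimensional corner, as in the single-flip model. For $n\ge12$, a corner would have to resist too many different plane partitions. The interface is instead held row by row, at kinks that must resist only straight segments.

The order of limits matters. We take the infinite system first and then let $\sigma\to0$ at fixed $n$. Simulations at weak disorder can give larger fields because nuclei are extremely rare [6], and our estimates do not cover $n\to\infty$ at fixed $\sigma$. The Theorem also says nothing about the critical exponents, or about whether the reversal near $H_n$ consists of one avalanche or many.

## VIII. Summary and conclusions

We have obtained the weak-disorder hysteresis loop of the 3D-GRFIM for every dynamics that flips blocks of bounded size. The loop becomes rectangular, with the half-width $H_n$ of Eq. (5). Below $H_n$, pyramids held by rare fluctuations of the field support one another and form a stable down phase of density close to one. Above $H_n$, no shape of the interface can be held in a typical cube, and the up phase invades almost all of the lattice. The single-flip value $3-\sqrt3$ is the first term of the sequence, which continues with $2-\sqrt2$ and equals $1/n$ for all $n\ge12$.
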